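\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{Cascades of bifurcations of stationary measures\\ of random diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hspace*{\fill}$\square$}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}
\maketitle

\begin{abstract}
For random maps of the circle with bounded absolutely continuous noise, Zmarrou and Homburg proved that an open and dense set of one parameter families has only finitely many bifurcations. We show that this fails in every higher dimension: there is a Newhouse phenomenon for random diffeomorphisms.

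We construct an open set of smooth families, with noise from a ball, in which a generic family has infinitely many bifurcations, none of them isolated. The stationary measure is unique and its density depends smoothly on the parameter. Its support explodes at a countable set of parameter values whose closure is a Cantor set. The same occurs for generic diffeomorphisms from an open set, with uniform additive noise and with the noise amplitude as parameter.

We also determine the size of the phenomenon in this open set. For the lines of a transverse two parameter family, infinitely many bifurcations occur for a residual set of lines, and this set has Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

Take a diffeomorphism and add, at each iterate, a vector drawn uniformly from a ball of radius $\sigma$. As $\sigma$ grows, so does the support of a stationary measure. Mostly it grows continuously. At certain amplitudes, however, orbits gain access to a new region and the support explodes. How many explosions does one meet in a bounded range of amplitudes? Are they isolated from each other? For deterministic families, the work of Newhouse \cite{new79} shows that bifurcations can accumulate in a persistent way. But noise of a fixed size wipes out fine structure and leaves only finitely many ergodic stationary measures. One may hope that it also leaves only finitely many bifurcations.

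Zmarrou and Homburg \cite[Theorem~8.7]{zmahom07} justified this hope in dimension one. An open and dense set of one parameter families of random circle maps has finitely many bifurcations, each of one of three types. Their general theory is valid in all dimensions, but leaves open whether generic families behave in this way in dimension two or more. We prove that they do not.

The mechanism is the following. Near a part of its boundary, the support is the region below a graph, which we call a front. In the families we construct, orbits that stay on the front visit two small balls in a balanced order, so that the front has a rotation number. The dynamics transverse to the front is concave, and this prevents explosions at rational rotation numbers. On the other hand, the rotation number at an explosion changes under arbitrarily small perturbations. It must therefore change discontinuously. Near a discontinuity, the explosion splits in two.

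The results are stated in Section~\ref{subsec_families}, after the definitions in Section~\ref{subsec_maps}. Section~\ref{sec_fronts} introduces fronts and Section~\ref{sec_orbits} their rotation numbers. Section~\ref{sec_barriers} gives necessary conditions for an explosion. Section~\ref{sec_parameter} estimates the effect of an auxiliary parameter, and Section~\ref{sec_cascades} splits and counts explosions. In Section~\ref{sec_construction} we realize the fronts by random diffeomorphisms and prove the theorems. Appendix~\ref{sec_sums} contains an estimate for Birkhoff sums.

Finiteness of the number of ergodic stationary measures is treated in \cite{ara00,zmahom07}. Discontinuous changes of supports are called hard bifurcations in \cite{homyou06}, and those of codimension one are classified for random differential equations on surfaces in \cite{homyou10}. Lamb, Rasmussen and Rodrigues \cite{lamrasrod15} describe the possible discontinuities in any dimension. Related results on control sets are in \cite{colkli00,gay04}. The dynamics on the boundary of a support is studied in \cite{kou23} by means of a boundary map. This map is used in \cite{lamrastey25} to find fold and heteroclinic bifurcations of the random H\'enon map numerically. The cascade of wedge singularities observed there concerns the shape of the boundary, not discontinuities of the support. We know of no earlier open set of families in which such discontinuities generically accumulate.

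Several of our tools come from variational dynamics. Fronts are fixed points of a nonlinear version of the discrete Lax--Oleinik operator \cite{zav}, taken near an anti-integrable limit \cite{aubabr90}. Section~\ref{sec_orbits} adapts Aubry's crossing argument \cite{aubled83} and Mather's graph property \cite{mat91}. That optimal orbits can be Sturmian, and that a twist condition orders them, is well known in ergodic optimization \cite{bou00,conlopoli11,jen19}. The summation of jumps in Section~\ref{sec_parameter} is in the spirit of Bousch's pre-Sturmian condition \cite{bou00}.

\subsection{Random diffeomorphisms}\label{subsec_maps}

We use the setting of \cite{zmahom07}. Let $\M$ be a closed connected manifold of dimension $n$ and let $\Delta$ be the closed unit ball in $\R^n$. Fix a smooth probability density on $\Delta$ that is positive in the interior, for instance the uniform density.

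A {\em random diffeomorphism} is a smooth map $f:\M\times\Delta\to\M$ such that each $f(\cdot;\omega)$ is a diffeomorphism and each $f(z;\cdot)$ is an embedding. It is iterated with independent draws of $\omega$. The derivative in $\omega$ provides a frame field, so random diffeomorphisms exist only if $\M$ is parallelizable. We assume that it is.

\begin{definition}[\cite{zmahom07}]
A random diffeomorphism $f$ is {\em stable} if, for each of its ergodic stationary measures $\mu$, every random diffeomorphism close to $f$ has a stationary measure with density uniformly close to that of $\mu$ and with support close to that of $\mu$ in the Hausdorff metric. A {\em bifurcation value} of a family $\{f_a\}$ is a value of $a$ for which $f_a$ is not stable.
\end{definition}

We need two facts from \cite[Theorems~1.3, 1.6 and~1.10]{zmahom07}. First, there are finitely many ergodic stationary measures, with smooth densities and with disjoint, forward invariant supports. Second, suppose that an open set $W$ satisfies $\overline{f(W;\Delta)}\subset W$ and contains the support of exactly one of them. Then this remains true for nearby random diffeomorphisms. The corresponding density varies continuously with $f$, and in a smooth family it is a smooth function of point and parameter.

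\subsection{Families of random diffeomorphisms}\label{subsec_families}

Families are smooth in all variables and are defined on the closure $\bar I$ of a bounded open interval $I$. Spaces of families carry the $C^\infty$ topology, and residual sets are understood in this topology.

\begin{definition}
A family $\{f_a\}$ has a {\em cascade} if its set of bifurcation values in $I$ is nonempty, and each of these values is the limit of a strictly increasing sequence of bifurcation values.
\end{definition}

A family with a cascade has infinitely many bifurcations, and none of them is isolated. The following is our main result.

\begin{theorem}\label{main}
Let $n\ge 2$. There is a nonempty $C^3$ open set $\mathcal U$ of smooth one parameter families of random diffeomorphisms on $\M$ with the following properties.
\begin{itemize}
\item For each family in $\mathcal U$, every $f_a$ has a unique stationary measure, whose density is smooth jointly in point and parameter. Write $E_a$ for its support. At each bifurcation value $a$, there is a nonempty open set that is disjoint from $E_a$ and contained in $E_{a'}$ for all $a'>a$.
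\item Each family in a residual subset of $\mathcal U$ has a cascade. Its set of bifurcation values is countable, and the closure of this set is a Cantor set of box dimension zero.
\end{itemize}
\end{theorem}

No special form of the noise is needed to produce cascades.

\begin{theorem}\label{additive}
Let $n\ge2$. There are an interval of amplitudes $\sigma$ and a nonempty $C^3$ open set of smooth diffeomorphisms of $\R^n/\Z^n$, such that for generic $f$ in this set the family
$$
z\mapsto f(z)+\sigma\omega,\qquad \omega\in\Delta,
$$
with parameter $\sigma$, has a cascade. The bifurcation values are the discontinuities of the support of the unique stationary measure.
\end{theorem}

For the Newhouse phenomenon one expects topological and metric typicality to differ \cite{pal00}. For our cascades this can be proved.

\begin{theorem}\label{twoparameter}
Let $n\ge2$. There is a nonempty $C^3$ open set of smooth two parameter families $\{f_{a,b}\}$ on $\M$, each of which has the following properties.
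\begin{itemize}
\item For a residual set of $b$, the family $a\mapsto f_{a,b}$ has a cascade.
\item For all $b$ outside a set of Hausdorff dimension zero, the family $a\mapsto f_{a,b}$ has only finitely many bifurcation values.
\end{itemize}
\end{theorem}

\begin{remark}
On the torus, the open set in Theorem~\ref{twoparameter} contains real analytic families with additive noise. Cascades thus occur for real analytic diffeomorphisms. The proof also shows that families with finitely many bifurcations are dense in $\mathcal U$. We do not know whether such families are dense among all one parameter families.
\end{remark}

\section{Fronts}\label{sec_fronts}

Up to Section~\ref{sec_cascades} we study a function $G(x,u,y,a)$. In Section~\ref{sec_construction} it will be the largest height above $y$ that can be reached in one iterate from the point with position $x$ and height $u$.

Let $e$ be the first basis vector of $\R^{n-1}$ and $P$ the orthogonal projection onto $\R e$. For $s=\pm1$, let $B_s$ be the closed ball of radius $1/10$ about $se$. A point $x\in B_s$ has {\em symbol} $s$ and {\em offset} $\xi=x-se$. Put
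$$
Y=B_{-1}\cup B_1,\qquad Q=Y\times[-1,9/\eps],\qquad I=(1/4,3/4).
$$
On $Q\times Y\times\bar I$ define
\begin{equation}\label{model}
G^0(x,u,y,a)=u+s\eps u-\frac{\eps^2u^2}{8}+a-\frac K2|\xi|^2-\frac12|y-X|^2,
\qquad X=-se+P\xi .
\end{equation}

\begin{definition}
A smooth function $G$ is {\em admissible} if $\|G-G^0\|_{C^3}<\beta$.
\end{definition}

The constants are chosen in the order $\eps$ small, $K$ large, $\beta$ small. In particular $1/K\le\eps^4$ and $\beta\le\eps^4$. Unless stated otherwise, the letter $C$ and the constants implied by $O(\cdot)$ depend only on $n$. We write $z=(x,u)$ and often suppress $a$. An admissible function is $3$-Lipschitz in $y\in Y$ and satisfies
\begin{equation}\label{derivatives}
\partial_uG=1+\eps\Bigl(s-\frac{\eps u}4\Bigr)+O(\beta)\in[\tfrac12,2],
\qquad \partial_u^2G\le-\frac{\eps^2}5,\qquad \partial_aG\ge\frac12 .
\end{equation}

Let $\mathcal W$ be the set of continuous functions from $Y$ to $[0,9/\eps]$. Define the monotone operator
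$$
T_aw(y)=\max_{x\in Y}G(x,w(x),y,a).
$$
A {\em front at level $a$} is a fixed point of $T_a$ in $\mathcal W$.

\begin{lemma}\label{lem_fronts}
Let $G$ be admissible.
\begin{itemize}
\item[(i)] $T_a$ maps $\mathcal W$ into itself. Its values are $3$-Lipschitz, and every front satisfies $1/\eps-1/2\le w\le 9/\eps-1/4$.
\item[(ii)] The iterates $T_a^k0$ increase to a front $w_a$. If $g\in\mathcal W$ and $T_a^lg\le g$ for some $l\ge1$, then $w_a\le g$. The map $a\mapsto w_a$ is nondecreasing and left continuous in the uniform norm.
\item[(iii)] Let $G'$ be admissible, with least fronts $w'_a$, and let $|G-G'|\le\delta/2$. Then $w'_a\le w_{a+\delta}$ and $w_a\le w'_{a+\delta}$ whenever $a,a+\delta\in\bar I$.
\item[(iv)] Write $w_{a+}=\lim_{a'\downarrow a}w_{a'}$. The set of $a\in I$ with $w_{a+}\ne w_a$ is nonempty and countable.
\end{itemize}
\end{lemma}

We call the values in (iv) the {\em explosion values} of $G$.\\

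\noindent{\sc Proof.}
We have $T_a(9/\eps)\le 9/\eps+9-81/8+3/4+\beta<9/\eps-1/4$. For $0\le v\le2.2$ consider the function $g^v(x)=v/\eps-vs/2$. Given $y\in B_{s'}$, the choice $x=-s'e$ shows that
\begin{equation}\label{test}
T_ag^v\ge g^v+a-v^2/8-1/100 .
\end{equation}
In particular $T_a0\ge0$. As long as $a-v^2/8>1/100$, a front that lies above $g^v$ lies strictly above it. Increasing $v$ from $0$ to $1$, we find that each front lies above $g^1$. This proves (i).

Parts (ii) and (iii) follow from monotonicity, equicontinuity and (\ref{derivatives}). For left continuity, note that $w_a$ is a supremum of functions that are continuous and nondecreasing in $a$. Countability in (iv) holds because $a\mapsto\int w_a$ is monotone.

It remains to find an explosion value. If $x$ and $y$ have the same symbol, the last two terms of (\ref{model}) sum to at most $-\frac12(1.9)^2K/(K+1)\le-1.8$. Treating equal and opposite symbols separately, we obtain
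$$
T_ag^{1.8}\le g^{1.8}+a-(1.8)^2/8+1/100 .
$$
Hence $w_{0.3}\le g^{1.8}$ and $\eps w_{0.3}(e)<3$. By (\ref{test}), $w_{0.7}\ge g^{2.2}$, so $\eps w_{0.7}(e)\ge2.1$. Further,
$$
G(e,u,e,a)-u=a-(\eps u-4)^2/8+O(\beta),
$$
and the left side cannot be positive at $u=w_a(e)$. Thus $\eps w_{0.7}(e)>5$, and $\eps w_a(e)\notin[3,5]$ for all $a$. So $w_a$ is discontinuous somewhere in $[0.3,0.7]$.
\qed

\section{Extremal orbits}\label{sec_orbits}

Let $g\in\mathcal W$ be $3$-Lipschitz. A {\em maximizing chain} for $g$ is a sequence $z_k=(x_k,u_k)$, $0\le k\le l$, with
$$
u_k=T_a^kg(x_k),\qquad u_{k+1}=G(z_k,x_{k+1}).
$$
Every $x_l\in Y$ is the end of such a chain. For $k<l$, the point $x_k$ maximizes $G(x,T_a^kg(x),x_{k+1})$. Comparison with the center of its ball gives $|\xi_k|\le C/K$. For $0<k<l$, the point $x_k$ is thus an interior local maximum of $x\mapsto G(x,G(z_{k-1},x),x_{k+1})$. Therefore
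\begin{equation}\label{EL0}
\partial_xG(z_k,x_{k+1})+\partial_uG(z_k,x_{k+1})\,\partial_yG(z_{k-1},x_k)=0 .
\end{equation}
Isolating the term $-K\xi_k$, we write this as
\begin{equation}\label{EL}
K\xi_k=H_{s_{k-1}s_ks_{k+1}}(\xi_{k-1},\xi_k,\xi_{k+1},u_{k-1},u_k,a),
\qquad \|H\|_{C^2}\le C .
\end{equation}

Fix a front $w$ at level $a$. An {\em extremal orbit} of $w$ is a sequence $(x_k)_{k\in\Z}$ with
$$
G(x_k,w(x_k),x_{k+1})=w(x_{k+1})
$$
for all $k$. We put $u_k=w(x_k)$. Extremal orbits exist by compactness, and they satisfy (\ref{EL}). Let $\Sigma(w)\subset\{\pm1\}^{\Z}$ be the set of their symbol sequences. It is compact and invariant under the shift $\vartheta$. Let $\mathcal L(w)$ be the set of finite words that occur in $\Sigma(w)$.

\begin{lemma}\label{lem_frozen}
For every $\mathbf s\in\{\pm1\}^{\Z}$, equations (\ref{EL}) with $u_k=w(x_k)$ have a unique solution $x_k(\mathbf s)\in B_{s_k}$, $k\in\Z$. If $\mathbf s$ and $\mathbf s'$ agree on $[-j,j]$, then $|x_0(\mathbf s)-x_0(\mathbf s')|\le8^{-j}$.
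\end{lemma}

\noindent{\sc Proof.}
After substituting $u_k=w(x_k)$, the function $H/K$ is bounded by $C/K$. It is also Lipschitz in $(\xi_{k-1},\xi_k,\xi_{k+1})$ with constant $C/K\le1/8$ for the maximum norm. The contraction principle gives the solution. Applying the Lipschitz estimate $j$ times gives the bound.
\qed\\

For $\mathbf s\in\Sigma(w)$ this solution is the extremal orbit with symbols $\mathbf s$. For other $\mathbf s$ it is only an auxiliary sequence.

Write $|W|$ for the length of a word $W$ and $|W|_+$ for its number of symbols $+1$. A set of words is {\em balanced} if $\bigl||W|_+-|W'|_+\bigr|\le1$ for any two of its words of equal length.

\begin{proposition}\label{prop_balanced}
For every front $w$, the set $\mathcal L(w)$ is balanced.
\end{proposition}

\noindent{\sc Proof.}
Take two distinct extremal orbits $(x_k)$ and $(x'_k)$, and put $\delta_k=x'_k-x_k$. Note that $|u'_k-u_k|\le3|\delta_k|$, and that $|\delta_k|\ge1.8$ if $s_k\ne s_k'$. In this proof, $L\ge1$ denotes constants that may depend on $K$, but not on $\beta$.

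We first show that $\delta_k$ lies in a cone around $\R e$. Write $R=G-G^0$, $p_k=\partial_yG(z_{k-1},x_k)$ and $m_k=\partial_uG(z_k,x_{k+1})$. By (\ref{model}) and (\ref{EL0}),
\begin{equation}\label{momenta}
\begin{aligned}
p_k&=X_{k-1}-x_k+\partial_yR(z_{k-1},x_k),\\
m_kp_k&=K\xi_k-P(x_{k+1}-X_k)-\partial_xR(z_k,x_{k+1}).
\end{aligned}
\end{equation}
Their components orthogonal to $e$ give
$$
(K+m_k)(x_k-Px_k)=(1-P)(m_k\partial_yR+\partial_xR).
$$
Subtracting the same identity for the second orbit, we get
\begin{equation}\label{cone1}
|\delta_k-P\delta_k|\le C\beta\max_{|i-k|\le1}|\delta_i| .
\end{equation}

For $x\in B_{s_k}$ we have $w(x)\ge G(z_{k-1},x)$ and $G(x,w(x),x_{k+1})\le u_{k+1}$, with equalities at $x_k$. Taylor's formula and (\ref{EL0}) yield
$$
|w(x)-u_k-p_k\cdot(x-x_k)|\le L|x-x_k|^2 .
$$
If $s_k=s'_k$, compare this with the same estimate around $x'_k$, at all points within distance $|\delta_k|$ of $x_k$. It follows that $|p'_k-p_k|\le L|\delta_k|$. This bound is trivial if $s_k\ne s'_k$. Since $|X'_k-X_k|$ and $|P\delta_k|$ agree up to a factor $2$, the identities (\ref{momenta}) now give
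\begin{equation}\label{cone2}
|P\delta_{k\pm1}|\le L|\delta_k|+C\beta|\delta_{k\pm1}| .
\end{equation}

Fix $k$ and choose $j$ to maximize $(4L)^{-|j-k|}|\delta_j|$, with $L$ as in (\ref{cone2}). Then $\delta_j\ne0$ and $|\delta_{j\pm1}|\le4L|\delta_j|$. For $\beta$ small, (\ref{cone1}) gives $|P\delta_j|\ge\frac34|\delta_j|$. Then (\ref{cone2}) gives $|\delta_{j\pm1}|\ge|\delta_j|/(2L)$. This contradicts maximality unless $j=k$. We conclude that
\begin{equation}\label{cone}
|P\delta_k|\ge\tfrac34|\delta_k|>0\qquad\text{for all }k .
\end{equation}

Next exchange the end points of a step. As both orbits are extremal,
$$
G(z_k,x_{k+1})+G(z'_k,x'_{k+1})\ge G(z_k,x'_{k+1})+G(z'_k,x_{k+1}).
$$
The only term of $G^0$ that involves both $z$ and $y$ is $X\cdot y$. Hence
$$
(X'_k-X_k)\cdot\delta_{k+1}\ge-C\beta|\delta_k|\,|\delta_{k+1}| .
$$
The vector $X'_k-X_k$ is a multiple of $e$. By (\ref{cone}), the left side has absolute value at least $\frac14|\delta_k||\delta_{k+1}|$. So $e\cdot(X'_k-X_k)$ and $e\cdot\delta_{k+1}$ have the same sign.

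If $\mathcal L(w)$ is not balanced, it contains two words $(-1,W,-1)$ and $(1,W,1)$ \cite[Proposition~2.1.3]{lot02}. Let these be the symbols of $(x_k)$ and $(x'_k)$ for $0\le k\le l$. Then $e\cdot(X'_0-X_0)<0$, so $e\cdot\delta_1<0$. For $0<k<l$ we have $X'_k-X_k=P\delta_k$, and by induction $e\cdot\delta_l<0$. This is impossible, since $x_l\in B_{-1}$ and $x'_l\in B_1$.
\qed\\

We recall the classical facts on balanced sequences \cite{morhed40}, \cite[Section~2.1]{lot02}, in the form in which they apply to $\Sigma(w)$. There is a number $\rho=\rho(w)\in[0,1]$, the {\em rotation number}, with
\begin{equation}\label{rotation}
\bigl||W|_+-\rho|W|\bigr|\le1\qquad\text{for all }W\in\mathcal L(w).
\end{equation}
If $\rho$ is irrational, then $\Sigma(w)$ is the minimal and uniquely ergodic Sturmian shift $\Sigma_\rho$. This is the closure of the set of sequences
\begin{equation}\label{mechanical}
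s_k(t)=2\bigl(\lfloor t+(k+1)\rho\rfloor-\lfloor t+k\rho\rfloor\bigr)-1,\qquad t\in\R/\Z .
\end{equation}
Its invariant measure is the image of Lebesgue measure. If $\rho$ is rational, every sequence in $\Sigma(w)$ is eventually periodic, and the periodic balanced sequences with frequency $\rho$ form a single orbit. In both cases $\Sigma(w)$ carries a unique invariant probability measure $\nu_\rho$.

\begin{lemma}\label{lem_continuous}
The rotation number is a continuous function of the triple $(G,a,w)$, for uniform convergence of $G$ and $w$.
\end{lemma}

\noindent{\sc Proof.}
Along a convergent sequence of triples, extremal orbits accumulate on extremal orbits of the limit. The corresponding sets $\mathcal L$ therefore share longer and longer words with that of the limit. Apply (\ref{rotation}).
\qed\\

For $\mathbf s\in\{\pm1\}^\Z$ put
$$
\varphi(\mathbf s)=\log\partial_uG\bigl(x_0(\mathbf s),w(x_0(\mathbf s)),x_1(\mathbf s)\bigr).
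$$
The {\em exponent} of $w$ is $\chi(w)=\int\varphi\,d\nu_{\rho(w)}$.

The function $\varphi$ is close to $\varphi^*(s_0)=\log(1+\eps s_0-\eps^2w(e)/4)$. Indeed, by (\ref{derivatives}) and Lemma~\ref{lem_frozen}, the difference is $O(\eps^2)$, and it varies by $O(\eps^28^{-j})$ among sequences that agree on $[-j,j]$. Telescoping gives
\begin{equation}\label{expansion}
\varphi=\varphi^*(s_0)+\sum_{j\ge0}\varphi_j,\qquad
\varphi^*(1)-\varphi^*(-1)=2\eps+O(\eps^2),\qquad
|\varphi_j|\le C\eps^28^{-j},
\end{equation}
where $\varphi_j$ depends only on $s_{-j},\dots,s_j$.

\section{Barriers}\label{sec_barriers}

The next result says that most fronts cannot be passed when the level is raised slightly. The delicate case is that of a rational rotation number with zero exponent. It is here that concavity in $u$ is essential.

\begin{proposition}\label{prop_barrier}
Let $w$ be a front at level $a\in I$. If $\chi(w)\ne0$ or $\rho(w)$ is rational, then $w_{a+}\le w$. In particular, at an explosion value $a$ the front $w_a$ has zero exponent and irrational rotation number.
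\end{proposition}

\noindent{\sc Proof.}
Lemma~\ref{lem_sums} in the appendix provides a sign $\tau$, an integer $N$ and a constant $C_0$ with
\begin{equation}\label{sums}
\tau\sum_{k=0}^{l-1}\varphi(\vartheta^k\mathbf s)\le C_0
\end{equation}
whenever all words of length $N$ in $s_0\dots s_{l-1}$ belong to $\mathcal L(w)$.

Put $g=w+\tau\lambda$ with $\lambda>0$ small. We will show that $T_a^lg<g$ for large $l$. This inequality persists when $a$ is slightly increased. Lemma~\ref{lem_fronts}(ii) then gives $w_{a+}\le g$, and the proposition follows by letting $\lambda\to0$.

Consider a maximizing chain $(z_k)_{0\le k\le l}$ for $g$. By monotonicity, $d_k=\tau(u_k-w(x_k))$ is nonnegative. Put
$$
\ell_k=w(x_{k+1})-G(x_k,w(x_k),x_{k+1})\ge0 .
$$
Let $\bar m_k$ be the average of $\partial_uG(x_k,\cdot,x_{k+1})$ between $w(x_k)$ and $u_k$. Then
\begin{equation}\label{recursion}
d_{k+1}=\bar m_kd_k-\tau\ell_k .
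\end{equation}
We claim that there are $\lambda_0,C_1>0$, independent of $\lambda$ and of the chain, such that
\begin{equation}\label{key}
\tau\sum_{k=i}^{j-1}\log\bar m_k\le C_1-\frac{\eps^2}{40}\sum_{k=i}^{j-1}d_k
\qquad\text{whenever } d_i,\dots,d_j\le\lambda_0 .
\end{equation}

On such an interval, (\ref{recursion}) gives $\ell_k\le3\lambda_0$. Extend the symbols of the chain arbitrarily to a sequence $\mathbf s$. If $\lambda_0$ is small, then all words of length $N$ in $s_i\dots s_j$, apart from a bounded number at the two ends, belong to $\mathcal L(w)$. Otherwise a limit would be an extremal orbit containing a word outside $\mathcal L(w)$. By (\ref{sums}), the sum $\tau\sum_{k=i}^{j-1}\varphi(\vartheta^k\mathbf s)$ is bounded from above, uniformly in $i$ and $j$.

Put $r_k=|x_k-x_k(\mathbf s)|$. Both sequences solve (\ref{EL}), so for $i<k<j$,
$$
r_k\le\frac CK\sum_{|k'-k|\le1}(r_{k'}+d_{k'}).
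$$
Summing, we get $\sum_{k=i}^jr_k\le C+(C/K)\sum_{k=i}^{j-1}d_k$. By the concavity in (\ref{derivatives}),
$$
\tau\log\bar m_k\le\tau\log\partial_uG(x_k,w(x_k),x_{k+1})-\frac{\eps^2}{20}d_k
\le\tau\varphi(\vartheta^k\mathbf s)+C(r_k+r_{k+1})-\frac{\eps^2}{20}d_k .
$$
As $K$ is large, (\ref{key}) follows.

Take $\lambda\le\frac12\lambda_0\exp(-C_1)$. Suppose that $T_a^lg\ge g$ at some point, and take a maximizing chain that ends there.

If $\tau=1$, then $d_0=\lambda\le d_l$ and $d_{k+1}\le\bar m_kd_k\le2d_k$. Induction on $k$, using (\ref{key}) on $[0,k]$, gives $d_k\le\lambda\exp(C_1)$ for all $k$. Then (\ref{key}) on $[k,l]$ gives $d_k\ge\lambda\exp(-C_1)$. Finally, (\ref{key}) on $[0,l]$ gives
$$
1\le\frac{d_l}{d_0}\le\exp\Bigl(C_1-\frac{\eps^2}{40}\,l\,\lambda\exp(-C_1)\Bigr).
$$
This is false for large $l$.

If $\tau=-1$, then $d_l\le\lambda=d_0$ and $d_k\le\bar m_k^{-1}d_{k+1}\le2d_{k+1}$. The same argument, with induction running backward from $l$, gives the same bounds for $d_0/d_l$ and the same contradiction.
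\qed

\section{Auxiliary parameters}\label{sec_parameter}

We now perturb $G$ so as to favor one of the two symbols. Two admissible functions {\em differ by $b$} if
\begin{equation}\label{differ}
G'-G=b\,(s+R'),\qquad\|R'\|_{C^2}\le\beta,
\end{equation}
where $s$ is the symbol of $x$. The case $b=0$, $G'=G$ is included.

\begin{proposition}\label{prop_compare}
Let $G$ and $G'$ differ by $b$. Let $w$ be a front for $G$ at level $a$, and $w'$ a front for $G'$ at level $a'$. Suppose that both have exponent zero and that their rotation numbers $\rho,\rho'$ are irrational. Put $\delta=2^{-q}$, where $q$ is the least denominator of a fraction between $\rho$ and $\rho'$, and put $\delta=0$ if $\rho=\rho'$. Then
$$
|b+8(\rho'-\rho)|\le|\rho'-\rho|+C\delta,\qquad|a'-a|\le C(|b|+\delta).
$$
In particular, $\rho=\rho'$ implies $b=0$ and $a=a'$.
\end{proposition}

\noindent{\sc Proof.}
We work with functions $\Phi$ on $\{\pm1\}^\Z$ that vary by at most a constant times $8^{-j}$ among sequences that agree on $[-j,j]$. Through (\ref{mechanical}), with rotation number $\rho$, we regard them as functions of $t\in\R/\Z$. Each is a series of step functions that converges uniformly and in variation. It is thus a pure jump function, with discontinuities only at the points $-k\rho$.

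Write $J_k\Phi$ for the jump at $-k\rho$. The two one sided limit sequences at this point differ only in positions $k-1$ and $k$. So $J_k\Phi$ decays like $8^{-|k|}$. Since $\Phi$ is a pure jump function on the circle,
\begin{equation}\label{purejump}
\sum_kJ_k\Phi=0,\qquad\sup\Phi-\inf\Phi\le\sum_k|J_k\Phi| .
\end{equation}
Define
$$
|\Phi|_*=\sum_k2^{|k|}|J_k\Phi|,\qquad\|\Phi\|=\sup_t|\Phi|+|\Phi|_*,\qquad\Lambda(\Phi)=\sum_kk\,J_k\Phi .
$$
The norm is submultiplicative, the shift has norm at most $2$, and $|\Lambda(\Phi)|\le|\Phi|_*$. The function $s=s_0$ has jumps $J_1s=2$ and $J_0s=-2$, so $\Lambda(s)=2$.

Let $\Phi=\eta\circ\vartheta-\eta$, with $\eta$ a function of the same kind, and let $\bar\eta$ be the mean of $\eta$. Then $J_k\Phi=J_{k-1}\eta-J_k\eta$. Consequently
$$
J_k\eta=\sum_{j>k}J_j\Phi=-\sum_{j\le k}J_j\Phi,\qquad \Lambda(\Phi)=\sum_kJ_k\eta .
$$
Together with (\ref{purejump}), this gives
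\begin{equation}\label{coboundary}
\int\Phi\,dt=0,\qquad\Lambda(\Phi)=0,\qquad\|\eta-\bar\eta\|\le C|\Phi|_* .
\end{equation}

Let $x=x_0(\mathbf s)$, its offset $\xi$, and $u=w(x)$ be the functions provided by Lemma~\ref{lem_frozen} for $w$. Let $x',\xi',u'$ be those for $w'$. All have $|\cdot|_*\le C$, and (\ref{EL}) gives $\|K\xi\|+\|K\xi'\|\le C$. On $\Sigma_\rho$ we have
\begin{equation}\label{heights}
u\circ\vartheta=G(x,u,x\circ\vartheta,a),\qquad
u'\circ\vartheta=G'(x',u',x'\circ\vartheta,a')+\ell ,
\end{equation}
where the second identity defines $\ell$ on the full shift.

The function $\ell$ vanishes on $\Sigma_{\rho'}$, and it varies by at most $C8^{-j}$ among sequences that agree on $[-j,j]$. If $\rho=\rho'$, then $\|\ell\|=0$. Otherwise $\Sigma_\rho$ and $\Sigma_{\rho'}$ have the same words of length less than $q$, because the cyclic order of the points $-k\rho$, $0\le k<q$, is the same for both rotation numbers. Hence $|\ell|\le C8^{-q/2}$ on $\Sigma_\rho$ and $|J_k\ell|\le C\min\{8^{-q/2},8^{-|k|}\}$. In either case $\|\ell\|\le C\delta$.

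Put $\zeta=\xi'-\xi$, $\eta=u'-u$ and $\alpha=a'-a$. Subtract the equations (\ref{EL}) for the two fronts and apply the mean value formula. The coefficients have norm at most $C$, by the $C^2$ bound on $H$. The term $bs$ in (\ref{differ}) does not enter these equations. We obtain
\begin{equation}\label{tangential}
\|\zeta\|\le\frac CK\bigl(\|\eta\|+|\alpha|+|b|\bigr).
\end{equation}
Subtracting the equations (\ref{heights}) gives
\begin{equation}\label{normal}
\eta\circ\vartheta-\eta=\eps\Bigl(s-\frac{\eps(u+u')}8\Bigr)\eta+\alpha+bs+\Xi .
\end{equation}
Here $\Xi$ collects $\ell$, the differences of the last two terms of (\ref{model}), and the contributions of $G-G^0$ and $bR'$. By (\ref{tangential}) and the bounds on $K\xi$ and $K\xi'$,
$$
\|\Xi\|\le\eps^3\bigl(\|\eta\|+|\alpha|+|b|\bigr)+C\delta .
$$

Apply the three statements of (\ref{coboundary}) to (\ref{normal}), and write $v=\eps\bar\eta$. The first and the third give $|\alpha|+\|\eta-\bar\eta\|\le C(\eps\|\eta\|+|b|+\delta)$. As $\eps$ is small,
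\begin{equation}\label{oscillation}
|\alpha|+\|\eta-\bar\eta\|\le C(|v|+|b|+\delta).
\end{equation}
Since $|\eps(u+u')|_*\le C\eps$, the second gives
$$
0=2v+2b+O\bigl(\eps|v|+\eps|b|+\delta\bigr).
$$
Hence $v=-b+O(\eps|b|+\delta)$. With (\ref{oscillation}), this proves the estimate for $a'-a$.

It remains to use that both exponents vanish. Let $\varphi$ and $\varphi'$ belong to $w$ and $w'$. We have found that $\eps\eta=-b+O(\eps|b|+\delta)$ uniformly in $t$. By (\ref{model}) and (\ref{tangential}),
$$
\int(\varphi'-\varphi)\,d\nu_\rho=\frac{\eps b}4+O(\eps^2|b|+\eps\delta).
$$
The sequences (\ref{mechanical}) for $\rho$ and $\rho'$ agree on $[-j,j]$ outside a set of $t$ of measure at most $C(j+1)^2|\rho'-\rho|$. By (\ref{expansion}),
$$
\int\varphi'\,d\nu_{\rho'}-\int\varphi'\,d\nu_\rho=\bigl(2\eps+O(\eps^2)\bigr)(\rho'-\rho).
$$
The two left sides add up to $\chi(w')-\chi(w)=0$. Therefore
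$$
b+8(\rho'-\rho)=O\bigl(\eps|b|+\eps|\rho'-\rho|+\delta\bigr),
$$
which gives the first estimate for $\eps$ small.
\qed

\section{Cascades}\label{sec_cascades}

Let $\mathcal X$ be a Baire space with a continuous map to the space of admissible functions. We denote points of $\mathcal X$ and their images by the same letters. Call $\mathcal X$ {\em transverse} if every nonempty open subset contains a path whose end points differ by some $b\ne0$.

\begin{proposition}\label{prop_cascade}
If $\mathcal X$ is transverse, then for $G$ in a residual subset of $\mathcal X$, every explosion value is the limit of a strictly increasing sequence of explosion values.
\end{proposition}

\noindent{\sc Proof.}
For $y\in Y$ and $u\in\R$ put
$$
A_G(y,u)=\sup\{a\in\bar I\;|\;w_a(y)<u\},
$$
with the value $1/4$ if the set is empty. By Lemma~\ref{lem_fronts}(iii), this is continuous in $G$.

Fix $y$ and $u<u'$. Let $\mathcal C$ be the closed set where $A_G(y,u)=A_G(y,u')$, and write $a_*(G)$ for the common value. Let $\mathcal V$ be the open set of those $G$ in the interior of $\mathcal C$ for which $a_*(G)\in I$. For $G\in\mathcal V$,
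\begin{equation}\label{gap}
w_{a_*}(y)\le u<u'\le w_{a_*+}(y),
\end{equation}
so that $a_*$ is an explosion value. Let $\mathcal O_k$ be the interior of the set of $G\in\mathcal V$ that have an explosion value in $(a_*-1/k,a_*)$. The main step is to show that $\mathcal O_k$ is dense in $\mathcal V$.

For $G\in\mathcal V$ put $r(G)=\rho(w_{a_*})$. We will use the following consequence of Lemma~\ref{lem_fronts}(ii), (iii) and Lemma~\ref{lem_continuous}.
\begin{itemize}
\item[$(*)$] Given $G\in\mathcal V$ and a neighborhood of $r(G)$, every $a<a_*(G)$ close enough to $a_*(G)$ has the property that $\rho(w'_a)$ lies in this neighborhood for all $G'$ close enough to $G$.
\end{itemize}

In a given nonempty open subset of $\mathcal V$, take a path whose end points differ by $b\ne0$. By Proposition~\ref{prop_barrier}, $r$ is irrational along the path. By Proposition~\ref{prop_compare}, it takes different values at the end points. So $r$ is discontinuous on the path. There are thus a point $G$, points $G_j\to G$ and a rational number $r_0$ that strictly separates $r(G)$ from all $r(G_j)$.

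We claim that there are $\delta>0$ and a neighborhood $\mathcal N\subset\mathcal V$ of $G$ such that
\begin{equation}\label{avoid}
\rho(w'_a)\ne r_0\qquad\text{for }G'\in\mathcal N,\quad a_*(G)-\delta\le a\le a_*(G').
\end{equation}
All these fronts satisfy $w'_a(y)\le u$. If the claim were false, the Arzel\`a--Ascoli theorem would give a front $w$ for $G$ at level $a_*(G)$, with $w(y)\le u$ and $\rho(w)=r_0$. Proposition~\ref{prop_barrier} would give $w_{a_*+}(y)\le u$, contrary to (\ref{gap}).

By $(*)$, we can choose $a_1\in(a_*(G)-\delta,a_*(G))$ and shrink $\mathcal N$ so that for $G'\in\mathcal N$ the number $\rho(w'_{a_1})$ lies on the same side of $r_0$ as $r(G)$, and
$$
a_1<a_*(G')<a_1+1/k .
$$
Take $G_j$ in the interior of $\mathcal N$ and apply $(*)$ to it. We get $a_2>a_1$ such that, for all $G'$ near $G_j$, we have $a_2<a_*(G')$ and $\rho(w'_{a_2})$ lies on the other side of $r_0$.

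By (\ref{avoid}) and Lemma~\ref{lem_continuous}, the map $a\mapsto w'_a$ cannot be continuous on $[a_1,a_2]$. So every $G'$ near $G_j$ has an explosion value in $[a_1,a_2]$, and $G_j\in\mathcal O_k$. This proves that $\mathcal O_k$ is dense in $\mathcal V$.

The sets $\partial\mathcal C$ and $\mathcal V\setminus\mathcal O_k$ are therefore nowhere dense. Remove them from $\mathcal X$, for all $k$, all $y$ in a countable dense subset of $Y$, and all rational $u<u'$. Let $G$ belong to the remaining residual set and let $a$ be one of its explosion values. Choose one of our triples with $w_a(y)<u<u'<w_{a+}(y)$. Then $G\in\mathcal V$ and $a_*(G)=a$. Hence $G\in\mathcal O_k$ for every $k$.
\qed

\begin{proposition}\label{prop_count}
\begin{itemize}
\item[(i)] For every admissible $G$, the set of explosion values has box dimension zero.
\item[(ii)] Let $G_b$ be admissible functions, for $b$ in an interval, such that $G_b$ and $G_{b'}$ always differ by $b'-b$. Then the set of $b$ for which $G_b$ has infinitely many explosion values has Hausdorff dimension zero.
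\end{itemize}
\end{proposition}

\noindent{\sc Proof.}
Associate to an explosion value $a$ the irrational number $\rho(w_a)$. Proposition~\ref{prop_compare} with $b=0$ shows that distinct explosion values $a,a'$ of one function have distinct rotation numbers $\rho,\rho'$, and that
\begin{equation}\label{close}
|a-a'|+|\rho-\rho'|\le C_22^{-q},
\end{equation}
where $q$ is the least denominator between $\rho$ and $\rho'$ and $C_2$ is a fixed constant.

The fractions with denominator less than $q$ cut $[0,1]$ into at most $q^2$ intervals. By (\ref{close}), the explosion values are covered by $q^2$ intervals of length $C_22^{-q}$. This proves (i).

For a reduced fraction $p/q\in[0,1]$, let $S_{p/q}$ be the set of $b$ for which $G_b$ has an explosion value with $|\rho-p/q|\le C_22^{-q}$. For large $q$, all fractions within $C_22^{-q}$ of $p/q$ have denominator at least $q$. Proposition~\ref{prop_compare} then shows that $S_{p/q}$ has diameter at most $C2^{-q}$.

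Suppose that $G_b$ has infinitely many explosion values. Their rotation numbers contain a strictly monotone sequence. The fractions of least denominator between consecutive terms are distinct. By (\ref{close}), $b$ belongs to $S_{p/q}$ for each of these infinitely many fractions. Since $\sum_q(q+1)2^{-qt}<\infty$ for every $t>0$, (ii) follows.
\qed

\section{Construction of the families}\label{sec_construction}

We first work in $\R^n$. For small $h>0$, write points near the north pole of the unit sphere as $(hx,1+h^2u)$, and points near the origin as $(hX,h^2U)$. We use the first coordinates to regard $Q$ as a subset of $\R^n$. Put $\sigma(a)=1+h^2a$. In a bounded region of the coordinates $(y,u)$, the ball of radius $\sigma(a)$ about $(hX,h^2U)$ is given by
\begin{equation}\label{ball}
u\le U+a-\tfrac12|y-X|^2+o(1),
\end{equation}
where the error tends to zero with all derivatives as $h\to0$.

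Define $f$ near $Q$ by
\begin{equation}\label{germ}
X=-se+P\xi+h(\xi-P\xi),\qquad U=u+s\eps u-\frac{\eps^2u^2}8-\frac K2|\xi|^2 .
\end{equation}
This is an orientation preserving embedding which reverses the left to right order of the two components of $Q$. Substituting (\ref{germ}) in (\ref{ball}) gives an admissible function when $h$ is small. We will extend $f$ so that the rest of the manifold causes no bifurcations.

Let $D$ be the ball obtained by rounding the edge of $\{|z|\le2,\ z_n\le1+9h^2/\eps\}$. The top faces of $Q$ lie in the flat top of $D$. Let $V$ be the cylinder $D\cap\{|x|\le2,\ z_n\ge-1/4\}$. Choose an embedded half ball $Q_0\subset D$, with its flat face in $\partial D$, that contains $D\setminus V$ and is disjoint from $Q$ and from the origin.

Choose a smooth function $\psi>-K$ on $\R^{n-1}$ with the following properties.
\begin{itemize}
\item The graph $U=\psi(X)$ contains the images under (\ref{germ}) of neighborhoods in $\partial D$ of the two top faces.
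\item Outside the interiors of the projections of the images of these faces, $\psi<7$.
\item $\psi(0)=0$, $D\psi(0)=0$ and $\psi(2e)>6$.
\end{itemize}
This is possible because $K$ is large. Let $D'$ be the ball obtained by rounding the edges of $\{|X|\le3,\ -K\le U\le\psi(X)\}$. It contains $f(Q)$, and $U<7$ on the closure of $D'\setminus f(Q)$. For small $h$ it lies in $\{|z|<1/10\}$.

The closed ball of radius $\sigma(a)$ about the origin is covered by the open balls of the same radius with centers in $\inter D'\setminus f(Q)$. Indeed, centers near the origin cover all of its points except the north pole. By (\ref{ball}), the north pole is covered by the center $(X,U)=(2e,6)$. By compactness, a finite set $S'$ of centers, including $(2e,6)$, suffices for all $a\in\bar I$. The same open balls cover the closed balls about all points of a small neighborhood $O$ of the origin. We take $O$ disjoint from $S'$ and $f(Q)$.

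By the disk theorem in $\partial D$ and uniqueness of collars \cite[Chapter~8]{hir76}, the map (\ref{germ}) on $Q$ extends to a diffeomorphism $f:D\to D'$ with $f(Q_0)\subset O$. For $n=2$ this requires that the cyclic orders on the two boundary circles match, and they do. Writing $Q_\pm$ for the components of $Q$, the order is $Q_-,Q_+,Q_0$ on $\partial D$, and $f(Q_+),O,f(Q_-)$ on $\partial D'$. After composing with a diffeomorphism supported in the interior of $D\setminus(Q\cup Q_0)$, we may assume that $S=f^{-1}(S')$ lies in $\{|z|<1/2\}$.

We now pass to $\M$. Take a frame field $X_1,\dots,X_n$ that is the coordinate frame in some chart. Let $\Psi_\omega$ be the time one map of $\lambda\sum\omega_iX_i$. For small $\lambda$, the map $\omega\mapsto\Psi_\omega(z)$ embeds $2\Delta$ for every $z$. After rescaling the chart, $\Psi_\omega(z)=z+\omega$ for $|z|,|\omega|\le3$.

Take a Morse function with a single local minimum that equals $|z|^2$ for $|z|\le3$. Let $\Phi$ be the time one map of its descending gradient flow, for a metric that is Euclidean there. By the disk theorem, there is a diffeomorphism $\Theta$ supported in $\inter D$ with $\Theta\circ\Phi=f$ on $D$. Extend $f$ to $\M$ as $\Theta\circ\Phi$. The basin of the minimum is open and dense, and all its points enter $\inter D$ under iteration of $f$. Define
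\begin{equation}\label{family}
f_a(z;\omega)=\Psi_{\sigma(a)\omega}(f(z)).
\end{equation}
On the torus we take the constant frame, so that the noise is additive.

By the construction and (\ref{ball}), this family has the following properties for all $a\in\bar I$.
\begin{itemize}
\item[(H1)] $f_a(D;\Delta)\subset\inter D$, and $S\subset\inter f_a(z;\Delta)$ for all $z\in D$. From every point of $\M$, some random orbit enters $\inter D$.
\item[(H2)] There is an admissible $G$ with $f_a(z;\Delta)\cap Q=\{(y,u)\in Q\;|\;u\le G(z,y,a)\}$ for $z\in Q$.
\item[(H3)] For $z$ in the closure of $D\setminus Q$, the set $f_a(z;\Delta)$ lies in $\{u<8\}$.
\item[(H4)] The interiors of the sets $f_a(z;\Delta)$, $z\in S$, cover $Y\times[-1,0]$ and $f_a(Q_0;\Delta)$.
\item[(H5)] For $(x,u)=(e,1/\eps-1)$, the interior of $f_a(x,u;\Delta)$ contains $V\cap\{u\le8\}$.
\end{itemize}
For the last statement in (H1), use that $f_a(z;\Delta)$ meets the dense basin, and then iterate with $\omega=0$. The set $Y\times[-1,0]$ in (H4) is covered by the ball about $(X,U)=(2e,6)$.

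These properties persist on a $C^3$ neighborhood $\mathcal U$ of the family (\ref{family}). For (H2) this follows from the implicit function theorem, which also shows that $G$ depends continuously on the family in the $C^3$ topology. For the others it follows from compactness.

\begin{lemma}\label{lem_support}
For a family in $\mathcal U$, every $f_a$ has a unique stationary measure. Its support $E_a$ satisfies
\begin{equation}\label{support}
E_a\cap Q=\{(y,u)\in Q\;|\;u\le w_a(y)\}\qquad\text{over }\inter Y .
\end{equation}
The bifurcation values in $I$ are precisely the explosion values of $G$.
\end{lemma}

\noindent{\sc Proof.}
By (H1), every nonempty closed forward invariant set contains $S$. So the stationary measure is unique. Its support $E_a$ is the closure of the set of points that can be reached from $S$, and $f_a(E_a;\Delta)=E_a$.

Let $\Gamma_a$ be the right side of (\ref{support}). By (H4), (H2) and induction, $E_a$ contains the part of $Q$ below the graph of $T_a^k0$ for each $k$. Hence $\Gamma_a\subset E_a$. Since $w_a>8$, properties (H2) and (H3) show that $(D\setminus Q)\cup\Gamma_a$ is forward invariant. This set contains $S$, and (\ref{support}) follows.

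If $a$ is an explosion value, the open set
$$
\{(y,u)\;|\;y\in\inter Y,\ w_a(y)<u<w_{a+}(y)\}
$$
is nonempty, disjoint from $E_a$, and contained in $E_{a'}$ for all $a'>a$. So $f_a$ is not stable.

For the converse we show that the front determines the whole support:
\begin{equation}\label{formula}
E_a=f_a(S;\Delta)\ \cup\ f_a\bigl(V\cap f_a(\Gamma_a;\Delta);\Delta\bigr).
\end{equation}
The right side is clearly contained in $E_a$. The image of $E_a\setminus V\subset Q_0$ lies in $f_a(S;\Delta)$, by (H4). A point of $E_a\cap V$ with $u\le8$ lies in $f_a(\Gamma_a;\Delta)$, by (H5) and Lemma~\ref{lem_fronts}(i). By (H3), a point of $E_a$ with $u>8$ is the image of a point of $E_a\cap Q$ over $\inter Y$, and that point lies in $\Gamma_a$. This proves (\ref{formula}).

Suppose that $w_{a+}=w_a$, and let $\tilde f\to f_a$. The same description applies to the support for $\tilde f$. Its least front lies between $w_{a-\delta}$ and $w_{a+\delta}$, with $\delta\to0$, and so converges uniformly to $w_a$. By (\ref{formula}) and compactness, the support is upper semicontinuous at $f_a$. It is also lower semicontinuous, being the closure of the set reached from $S$. The density varies continuously, by the facts recalled in Section~\ref{subsec_maps} with $W=\inter D$. So $f_a$ is stable.
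\qed\\

\noindent{\sc Proof of Theorem~\ref{main}.}
The first item follows from Lemma~\ref{lem_support}, its proof, and Section~\ref{subsec_maps}.

Let $\kappa$ be a smooth function, supported near $Q$, that equals the symbol $s$ on $Q$. Given a family in $\mathcal U$, replace it in the chart by
\begin{equation}\label{unfolding}
f_a(z;\omega)+b\,h^2\kappa(z)\,(0,\dots,0,1).
\end{equation}
For small $b$ this is a smooth path in $\mathcal U$, along which $G$ is replaced by $G+bs$. So the Baire space $\mathcal U$ is transverse. By Lemma~\ref{lem_fronts}(iv), Proposition~\ref{prop_cascade} and Lemma~\ref{lem_support}, a generic family in $\mathcal U$ has a cascade, with countably many bifurcation values. The closure of this set is nonempty, compact and perfect. By Proposition~\ref{prop_count}(i) it has box dimension zero, so it is a Cantor set.
\qed\\

\noindent{\sc Proof of Theorem~\ref{additive}.}
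On the torus, the family (\ref{family}) has additive noise, with amplitude $\lambda\sigma(a)$. Keep the noise fixed and let $\mathcal X$ be a small $C^3$ neighborhood of $f$ among smooth diffeomorphisms. The perturbation (\ref{unfolding}) changes only $f$, so $\mathcal X$ is transverse. Apply Lemma~\ref{lem_fronts}(iv), Proposition~\ref{prop_cascade} and Lemma~\ref{lem_support}.
\qed\\

\noindent{\sc Proof of Theorem~\ref{twoparameter}.}
Apply (\ref{unfolding}) to (\ref{family}), with $b$ in a small closed interval. For every two parameter family that is $C^3$ close to the result, the lines of constant $b$ belong to $\mathcal U$, and $\|\partial_bG_b-s\|_{C^2}\le\beta$. Integrating in $b$ shows that $G_b$ and $G_{b'}$ differ by $b'-b$. The interval of $b$ values is thus transverse. By Lemma~\ref{lem_support}, the first item follows from Lemma~\ref{lem_fronts}(iv) and Proposition~\ref{prop_cascade}, and the second from Proposition~\ref{prop_count}(ii).
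\qed

\appendix

\section{Birkhoff sums along balanced words}\label{sec_sums}

This appendix proves the estimate used in Section~\ref{sec_barriers}. We begin with a representation of functions on balanced words. Write $\pi_i(W)$ for the number of symbols $+1$ among the first $i$ letters of $W$.

\begin{lemma}\label{lem_affine}
Every function $\Phi$ on a balanced set of words of length $m$ can be written as
$$
\Phi=c_0+\sum_{i=1}^mc_i\pi_i,\qquad\sum_{i=1}^m|c_i|\le2m\sup|\Phi| ,
$$
provided that the set of all subwords of these words is also balanced.
\end{lemma}

\noindent{\sc Proof.}
Suppose that $\pi_i(W)>\pi_i(W')$ and $\pi_j(W)<\pi_j(W')$. Then the counts in the two subwords between positions $i$ and $j$ differ by at least two, which is excluded. So the words are totally ordered by the vectors $(\pi_1,\dots,\pi_m)$. List them in increasing order.

Each $\pi_i$ takes at most two values, and these are consecutive. At each step of the list, some $\pi_i$ increases by one, and this $\pi_i$ changes at no other step. Choose one such $i$ for each step, and let $c_i$ be the increment of $\Phi$ at that step. Set the other $c_i$, $i\ge1$, equal to zero, and choose $c_0$ to fit the first word.
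\qed

\begin{lemma}\label{lem_sums}
Let $w$ be a front such that $\chi(w)\ne0$ or $\rho(w)$ is rational. There are a sign $\tau$, an integer $N$ and a constant $C_0$, depending on $w$, such that
$$
\tau\sum_{k=0}^{l-1}\varphi(\vartheta^k\mathbf s)\le C_0
$$
for all $l\ge1$ and all $\mathbf s\in\{\pm1\}^\Z$ for which the words of length $N$ in $s_0\dots s_{l-1}$ belong to $\mathcal L(w)$.
\end{lemma}

\noindent{\sc Proof.}
Suppose first that $\chi(w)\ne0$, and take $\tau$ with $\tau\chi(w)<0$. By unique ergodicity, there is $l_0$ with $\tau\sum_{k<l_0}\varphi\circ\vartheta^k<0$ on $\Sigma(w)$. By continuity, this also holds for sequences that agree with an element of $\Sigma(w)$ on a long enough interval around $0$. Cut the sum into blocks of length $l_0$. For $N$ large, all blocks contribute negatively, except for a bounded number at the two ends.

Now let $\chi(w)=0$ and $\rho(w)=p/q$ in lowest terms. By balance and (\ref{rotation}), and because $\Sigma(w)$ contains the periodic orbit with frequency $p/q$, there is a sign $\tau$ such that $|W|_+\in\{p,p-\tau\}$ for all words $W\in\mathcal L(w)$ of length $q$. Call $W$ {\em exceptional} if $|W|_+=p-\tau$.

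Take $N\ge2q$, to be fixed below. We may assume $l\ge N$. Let $Z$ be the number of occurrences of exceptional words in $s_0\dots s_{l-1}$. In the rest of the proof, $O_N(1)$ denotes quantities bounded independently of $l$ and $\mathbf s$. Adding the counts of all words of length $q$ gives
\begin{equation}\label{excess}
|s_0\dots s_{l-1}|_+-\rho l=-\tau Z/q+O_N(1).
\end{equation}

Use the expansion (\ref{expansion}), and write $\bar\varphi^*$ and $\bar\varphi_j$ for the means with respect to $\nu_\rho$. These means add up to $\chi(w)=0$. By (\ref{excess}), the sum of $\varphi^*-\bar\varphi^*$ over the first $l$ iterates is
$$
-\bigl(2\eps+O(\eps^2)\bigr)\tau Z/q+O_N(1).
$$

Let $2j+1\le N$. Apply Lemma~\ref{lem_affine} to $\varphi_j$ on the words of length $2j+1$ in $\mathcal L(w)$. The mean of $\pi_i$ is $i\rho$, and its sum along $\mathbf s$ is $i\,|s_0\dots s_{l-1}|_++O_N(1)$. Hence
$$
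\sum_{k=0}^{l-1}\bigl(\varphi_j(\vartheta^k\mathbf s)-\bar\varphi_j\bigr)
=-\Bigl(\sum_iic_i\Bigr)\frac{\tau Z}q+O_N(1),
\qquad\Bigl|\sum_iic_i\Bigr|\le C\eps^2(j+1)^28^{-j}.
$$
Together, these terms contribute $O(\eps^2)Z/q+O_N(1)$.

Let $2j+1>N$. Call $k$ good if $[k-j,k+j]$ lies in $[0,l-1]$ and contains no exceptional word. At most $(2j+1)(Z+1)$ of the indices $0\le k<l$ are not good. The good indices form at most $Z+1$ intervals.

On the stretch of $\mathbf s$ covered by one such interval, all words of length $q$ have count $p$, so the stretch has period $q$. It is longer than $2q$, and its words of length at most $q$ lie in $\mathcal L(w)$. Its periodic extension is therefore balanced, and is a point of the periodic orbit that carries $\nu_\rho$. So $\varphi_j-\bar\varphi_j$ sums to zero over any $q$ consecutive good indices. It follows that
$$
\Bigl|\sum_{k=0}^{l-1}\bigl(\varphi_j(\vartheta^k\mathbf s)-\bar\varphi_j\bigr)\Bigr|
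\le C\eps^2(j+q)8^{-j}(Z+1).
$$
Fix $N$ so large that the sum of these bounds over all $j$ with $2j+1>N$ is at most $\eps(Z+1)/q$. Adding the three contributions, we find
$$
\tau\sum_{k=0}^{l-1}\varphi(\vartheta^k\mathbf s)\le-\bigl(\eps+O(\eps^2)\bigr)\frac Zq+O_N(1).
$$
As $\eps$ is small, the right side is bounded from above.
\qed

\end{document}
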